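\documentclass{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}

\newcommand{\cost}{\operatorname{cost}}

\begin{document}

\title{Optimal Approximation Ratios for Bottleneck Steiner Trees\\
       With Prescribed Steiner Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Given terminals, candidate Steiner points and an integer $k$, we want a tree
that connects the terminals, uses at most $k$ candidates, and has a longest
edge that is as short as possible. Three planar versions of this problem have
been studied. In the first, the tree is unrestricted. In the second, all
terminals are leaves. In the third, in addition, the points are red or blue
and every edge is bichromatic. The known approximation ratios are $2$, $4$ and
$9$, and none was known to be optimal. We prove that, unless
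$\mathrm{P}=\mathrm{NP}$, the best ratios attainable in polynomial time are
exactly $2$, $2$ and $3$. The same holds in every fixed dimension $d\geq 2$,
and our algorithms work in all metrics of bounded doubling dimension. For
arbitrary metrics, we show that the second version has no ratio below $3$, and
we give a $5$-approximation for the third.
\end{abstract}

\section{Introduction}

Let $P$ and $S$ be disjoint finite sets of points in a metric space, with
$|P|\geq 3$. We call the points of $P$ \emph{terminals} and those of $S$
\emph{candidates}, and we write $|pq|$ for the distance between $p$ and $q$. A
\emph{Steiner tree} is a tree whose vertices are all the terminals and some of
the candidates. Its \emph{bottleneck} is the length of its longest edge. The
tree is \emph{full} if every terminal is a leaf. When each point of $P\cup S$
is colored red or blue, the tree is \emph{bichromatic} if each of its edges
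has endpoints of different colors.

Given $P$, $S$ and an integer $k$, the \emph{bottleneck Steiner tree} problem
($k$-BST) asks for a Steiner tree that has at most $k$ candidates and minimum
bottleneck. If the tree must be full, the problem is called $k$-BFST. If it
must be full and bichromatic, it is called $k$-BBFST.

\begin{problem}\label{prob-plane}
For each of $k$-BST, $k$-BFST and $k$-BBFST in the Euclidean plane, find the
smallest approximation ratio that a polynomial-time algorithm can guarantee,
assuming $\mathrm{P}\neq\mathrm{NP}$.
\end{problem}

Abu-Affash~\cite{aa10} placed this ratio between $\sqrt2$ and $2$ for $k$-BST
and asked for a better algorithm. He also proved that $k$-BFST is NP-hard and
gave a $4$-approximation for it~\cite{aa15}. Abu-Affash \emph{et
al.}~\cite{abcc17} proved that $k$-BBFST is NP-hard and gave a
$9$-approximation. We know of no later improvement of these bounds. Without
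the budget $k$, both full versions can be solved exactly in near-linear
time~\cite{abcc17,bms14}.

We solve Problem~\ref{prob-plane}. Our main result is a $2$-approximation for
$k$-BFST and a $3$-approximation for $k$-BBFST. The only property of the plane
that we use is that it is \emph{doubling}: there is a constant $\lambda$ such
that every ball can be covered by $\lambda$ balls of half its radius. We then
give one reduction which shows that these two ratios, and the known ratio $2$
for $k$-BST, cannot be improved.

The algorithms split the vertices of a tree into two classes by depth, so that
either class can take the place of the whole tree once edges may be two or
three times as long. Keeping the smaller class halves the number of
candidates. This saving pays for the error made in approximating the smallest
tree, provided that the error is a factor less than $2$. To get below $2$, we
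compute the part of the tree near the terminals by local enumeration and the
rest by a Steiner tree algorithm for graphs. The meaning of ``near'' is chosen
so that few vertices are paid for twice.

Several ingredients are known. Splitting a tree by the parity of the depth is
the classical way to obtain Ore's two disjoint dominating sets~\cite{ore62}.
Discarding every second Steiner point of a path is the basis of the
$2$-approximations in~\cite{aa10,wd02}. The local enumeration uses the
ball-growing method of Nieberg \emph{et al.}~\cite{nhk08}. Solving locally and
then connecting the pieces appears in the scheme of Cheng \emph{et
al.}~\cite{chlwd03} for connected domination in unit disk graphs. Huang
\emph{et al.}~\cite{hls15} approximate the closely related connected sensor
cover problem in the plane, where the edge length is fixed and the number of
points is minimized. Our argument does not use planarity, and it also handles
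colors.

The second part of the paper asks what remains true without the doubling
property.

\begin{problem}\label{prob-metric}
Find the smallest approximation ratios of the three problems in arbitrary
metric spaces, assuming $\mathrm{P}\neq\mathrm{NP}$.
\end{problem}

For $k$-BST the answer is again $2$. For the other two problems we only obtain
bounds. We show that $k$-BFST has no ratio below $3$, so our main result does
not extend to all metrics. We also give a simple $5$-approximation for
$k$-BBFST.

Section~\ref{sec-thin} introduces backbones and the thinning operation.
Section~\ref{sec-doubling} solves Problem~\ref{prob-plane}, and
Section~\ref{sec-metric} treats Problem~\ref{prob-metric}. Open questions are
collected in Section~\ref{sec-conclusion}. Table~\ref{tab-summary} lists the
old and the new bounds.

\begin{table}
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
 & \multicolumn{2}{c|}{plane, earlier work}
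 & \multicolumn{2}{c|}{$\mathbb{R}^d$, fixed $d\geq2$}
 & \multicolumn{2}{c|}{arbitrary metrics}\\ \hline
problem & lower & upper & lower & upper & lower & upper\\ \hline
$k$-BST   & $\sqrt2$ & $2$~\cite{aa10}   & $\mathbf{2}$ & $2$
          & $\mathbf{2}$ & $2$\\ \hline
$k$-BFST  & NP-hard  & $4$~\cite{aa15}   & $\mathbf{2}$ & $\mathbf{2}$
          & $\mathbf{3}$ & $4$\\ \hline
$k$-BBFST & NP-hard  & $9$~\cite{abcc17} & $\mathbf{3}$ & $\mathbf{3}$
          & $\mathbf{3}$ & $\mathbf{5}$\\ \hline
\end{tabular}
\end{center}
\caption{Bounds on the best approximation ratio. New bounds are in bold.}
\label{tab-summary}
\end{table}

\paragraph{Motivation:}
The three problems come from the design of wireless
networks~\cite{aa10,aa15,abcc17}. The candidates are the sites at which a
relay may be installed, $k$ is the number of relays that can be afforded, and
the bottleneck is the transmission range that the devices need. The tree is
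full when the terminals cannot forward traffic. It is bichromatic when there
are two types of device and each link needs one of each type. A ratio of $t$
means that the budget is met exactly, with a range at most $t$ times the best
possible.

\section{Backbones and Thinning}\label{sec-thin}

We treat the two full problems together. In the \emph{plain case} ($k$-BFST),
we set $g=1$, and we call any two points both \emph{compatible} and
\emph{alike}. In the \emph{colored case} ($k$-BBFST), we set $g=2$, and we
call two points compatible if their colors differ and alike if their colors
agree. In both cases, we set
\[ t=g+1 . \]
If $x$ is compatible with $y$, and $y$ and $z$ are alike, then $x$ is
compatible with $z$. Two points that are compatible with a common point are
alike.

\begin{definition}[backbone]
For $r>0$, let $H_r$ be the graph on $S$ in which two candidates are adjacent
if they are compatible and at distance at most $r$. A set $B\subseteq S$ is
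\emph{$r$-connected} if it induces a connected subgraph of $H_r$. It is an
\emph{$r$-backbone} if, in addition, every terminal is within distance $r$ of
a compatible point of $B$.
\end{definition}

\begin{proposition}\label{prop-backbone}
An instance of $k$-BFST or $k$-BBFST has a solution of bottleneck at most $r$
if and only if it has an $r$-backbone with at most $k$ points.
\end{proposition}
\begin{proof}
Since $|P|\geq3$, no two terminals of a full tree are adjacent. Removing the
terminals therefore leaves a backbone. Conversely, take a spanning tree of the
subgraph of $H_r$ induced by a backbone, and attach each terminal to a
compatible point of it within distance $r$.\qed
\end{proof}

The optimal bottleneck is one of the distances between the input points. To
obtain a ratio of $\rho$, it thus suffices to give a procedure that, for a
given $r$, either fails or returns a $\rho r$-backbone with at most $k$
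points, and that does not fail if an $r$-backbone with at most $k$ points
exists. We try the distances in increasing order and stop at the first
success.

From now on, we scale the metric so that $r=1$. We write $H=H_1$, and we let
$N(p)$ be the set of candidates that are compatible with the terminal $p$ and
within distance $1$ of it.

\begin{definition}[cover]
A candidate $f$ \emph{covers} a terminal $p$ if there is a point $s\in N(p)$
such that $f$ and $s$ are alike and $|fs|\leq g$. A set of candidates covers
$Q\subseteq P$ if each terminal of $Q$ is covered by one of its points.
\end{definition}

If $f$ covers $p$, then $f$ is compatible with $p$ and $|fp|\leq t$. Hence, a
$t$-connected set that covers $P$ is a $t$-backbone.

\begin{proposition}[thinning]\label{prop-thin}
Let $T$ be a subtree of $H$, and let $Z$ be a non-empty set of vertices of
$T$. In polynomial time, we can compute a $t$-connected set $K$ with
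$Z\subseteq K\subseteq V(T)$ and
\[ |K|\leq |V(T)|/2+|Z|+1 , \]
such that for every vertex $u$ of $T$ there is a point $\pi(u)\in K$ for which
$u$ and $\pi(u)$ are alike and $|u\,\pi(u)|\leq g$.
\end{proposition}
\begin{proof}
The claim is trivial if $T$ has one vertex. Otherwise, root $T$ at a vertex
$z\in Z$, and let $z'$ be a child of $z$. Split the vertices into two classes
according to the parity of $\lfloor \mathrm{depth}/g\rfloor$. Let $K$ consist
of the smaller class, the set $Z$, and $z'$. The bound on $|K|$ is clear.

If $u\in K$, let $\pi(u)=u$. If $u\notin K$ has depth at least $g$, let
$\pi(u)$ be its ancestor $g$ levels higher. This ancestor is not in the class
of $u$, so it belongs to $K$. In the only remaining case, $g=2$ and $u$ is a
child of $z$, and we let $\pi(u)=z'$. In each case, $u$ and $\pi(u)$ are joined
by a path of $0$ or $g$ edges of $H$. Thus they are alike and at distance at
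most $g$.

We show by induction on the depth that every $v\in K$ is connected to $z$ in
the subgraph of $H_t$ induced by $K$. This holds for $z$ and $z'$. Let $v$ be
any other point of $K$, and let $u$ be its parent. Then $v$ is compatible with
$\pi(u)$ and $|v\,\pi(u)|\leq 1+g=t$. Since $\pi(u)$ is either $z'$ or a
proper ancestor of $v$, the claim follows.\qed
\end{proof}

We will use thinning to join the pieces of a set that already covers $P$. For
$F\subseteq S$, the \emph{pieces} of $F$ are the connected components of the
subgraph of $H_t$ induced by $F$. We denote their number by $c(F)$.

A \emph{jump} is a pair of distinct candidates that are alike, at distance at
most $2$, and not adjacent in $H$. Let $H^+$ be the weighted graph on $S$ that
has the edges of $H$, with weight $1$, and the jumps, with weight $12$. Let
$H^+/F$ be obtained from $H^+$ by identifying each piece of $F$ to a single
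vertex, deleting loops, and keeping a lightest edge from each set of parallel
edges. A \emph{connector} of $F$ is a subtree $Y$ of $H^+/F$ that contains all
the pieces. We denote its weight by $w(Y)$.

\begin{proposition}\label{prop-join}
Assume that $H$ has no isolated vertex. Given a set $F$ that covers $P$ and a
connector $Y$ of $F$, we can compute in polynomial time a $t$-backbone with at
most $|F|+5c(F)+w(Y)/2$ points.
\end{proposition}
\begin{proof}
Let $c=c(F)$. By pruning, we may assume that every leaf of $Y$ is a piece. The
sum of $\deg(v)-2$ over all vertices $v$ of a tree is $-2$, and the vertices
of $Y$ that are not pieces have degree at least $2$. Hence, the degrees of the
pieces add up to less than $2c$.

Regard the edges of $Y$ as edges of $H^+$. Suppose that $e$ of them are edges
of $H$ and $j$ of them are jumps, so that $w(Y)=e+12j$. Let $Z$ consist of the
endpoints of these jumps and of all endpoints of edges of $Y$ that lie in $F$.
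Then $|Z|\leq 2j+2c$.

The $e$ edges form a forest in $H$. Let $T$ be a tree of this forest, with
$e_T\geq1$ edges, and let $Z_T=Z\cap V(T)$. A leaf of $T$ either lies in $F$ or
is an endpoint of one of the jumps, so $Z_T\neq\emptyset$.
Proposition~\ref{prop-thin} gives a $t$-connected set $K_T\supseteq Z_T$ with
\[ |K_T|\leq \frac{e_T+1}{2}+|Z_T|+1\leq \frac{e_T}{2}+\frac52|Z_T| . \]

The endpoints of a jump $xy$ are adjacent in $H_t$ in the plain case. In the
colored case, we choose for each of the $j$ jumps $xy$ a neighbor $x'$ of $x$
in $H$. Since $|x'y|\leq3$, the point $x'$ is adjacent in $H_t$ to both $x$
and $y$.

Let $K$ be the union of $F$, $Z$, the sets $K_T$ and the points $x'$. Two
points of $F\cup Z$ lie in the same piece of $K$ if they lie in the same piece
of $F$, if they lie in the same tree $T$, or if they are the endpoints of a
jump of $Y$. Since $Y$ is connected, all of $F\cup Z$ lies in one piece of
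$K$. Every other point of $K$ is connected to a point of $Z$. Thus $K$ is
$t$-connected, and it covers $P$. Finally,
\[ |K|\leq |F|+\frac e2+\frac52(2j+2c)+j=|F|+5c+\frac{w(Y)}{2} . \]
\qed
\end{proof}

A light connector can be found with the following result of Zelikovsky. It is
important for us that its ratio is strictly less than $2$.

\begin{theorem}\cite{zel93}\label{thm-zel}
There is a deterministic polynomial-time algorithm that, given a connected
graph with positive edge weights and a set of its vertices, computes a subtree
that contains these vertices and whose weight is at most $11/6$ times the
minimum.
\end{theorem}

\section{Upper and lower bounds in fixed dimension}\label{sec-doubling}

In this section, the doubling constant $\lambda$ of the metric is fixed. We
first compute a cover of $P$ that has few points and few pieces. Next, we show
that such a cover has a light connector, which gives the upper bounds. We end
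with the matching lower bounds.

For a constant integer $a\geq1$, define
\[ \cost_a(F)=|F|+a\cdot c(F) . \]
Observe that $\cost_a(F\cup F')\leq\cost_a(F)+\cost_a(F')$. For
$Q\subseteq P$, let $\gamma(Q)$ be the minimum of $\cost_a(F)$ over all sets
$F$ that cover $Q$.

\begin{algorithm}
\caption{Cover With Few Pieces}\label{alg-cover}
\begin{algorithmic}[1]
\REQUIRE $P$ and $S$ with $N(p)\neq\emptyset$ for all $p\in P$, and a constant $a$
\ENSURE $F$, a set of candidates that covers $P$
\STATE $D\leftarrow 3(10a+1)$; $P'\leftarrow P$; $F\leftarrow\emptyset$
\WHILE{$P'\neq\emptyset$}
\STATE choose $p\in P'$, and for $j\geq0$ let $Q^j=\{q\in P': |pq|\leq 2Dj\}$
\STATE find the smallest $j\geq0$ with $\gamma(Q^{j+1})\leq\frac43\gamma(Q^j)$
\STATE add to $F$ a set of cost $\gamma(Q^{j+1})$ that covers $Q^{j+1}$
\STATE $P'\leftarrow P'\setminus Q^{j+1}$
\ENDWHILE
\end{algorithmic}
\end{algorithm}

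\begin{lemma}\label{lem-cover}
Algorithm~\ref{alg-cover} runs in polynomial time. Its output satisfies
$\cost_a(F)\leq\frac32\gamma(P)$, and every piece of $F$ covers some terminal.
\end{lemma}
\begin{proof}
The sets $N(q)$ with $q\in Q^j$ lie in the ball of radius $2Dj+1$ around $p$.
This ball is contained in the union of
$m_j=\lambda^{\lceil\log_2(4Dj+2)\rceil}$ balls of radius $1/2$. From each of
them, take one candidate of each color that occurs in it (in the plain case,
one candidate if there is any). The resulting set covers $Q^j$, so
$\gamma(Q^j)\leq 2(a+1)m_j$. This bound is polynomial in $j$. On the other
hand, if the test in line~4 fails for $0,\ldots,j-1$, then
$\gamma(Q^j)\geq(4/3)^j$. Therefore, the index found in line~4 is bounded by a
constant that depends only on $a$ and $\lambda$, and so are all values of
$\gamma$ that the algorithm needs. It can thus compute these values by trying
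all sets of constantly many candidates. Each iteration removes at least one
terminal, so the running time is polynomial.

Every piece of a set added in line~5 covers a terminal, because otherwise
deleting it would lower the cost. Every piece of $F$ contains such a piece.

Let $Q_1,\ldots,Q_m$ be the sets $Q^j$ selected in line~4 in the successive
iterations. Then $\cost_a(F)\leq\frac43\sum_i\gamma(Q_i)$. By line~6, any two
of these sets are at distance more than $2D$. Let $F^*$ be a cover of $P$ of
cost $\gamma(P)$, and let $U_i$ be the set of points of $F^*$ within distance
$D$ of $Q_i$. The sets $U_i$ are pairwise disjoint. Let $F_i$ be the union of
those pieces of $U_i$ that cover a terminal of $Q_i$. Since $t\leq D$, the set
$F_i$ covers $Q_i$.

Consider a piece of $F_i$ that is not a piece of $F^*$. It contains a point
within distance $t$ of $Q_i$. It also contains a point that is adjacent in
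$H_t$ to a point of $F^*\setminus U_i$, and this point is at distance more
than $D-t$ from $Q_i$. So the piece has at least $D/t-1\geq10a$ points. Over
all $i$, there are at most $|F^*|/(10a)$ pieces of this kind. It follows that
\[ \sum_i\gamma(Q_i)\leq\sum_i\cost_a(F_i)
   \leq |F^*|+a\cdot c(F^*)+\frac{|F^*|}{10}\leq\frac{11}{10}\gamma(P) . \]
Since $\frac43\cdot\frac{11}{10}\leq\frac32$, the lemma follows.\qed
\end{proof}

The right price $a$ for a piece depends on the unknown optimal backbone. We
will see that one of fifty fixed prices always works. For $0\leq i\leq50$, let
$L_i=1000^{\,i+1}$.

\begin{algorithm}
\caption{Backbone in a Doubling Metric}\label{alg-main}
\begin{algorithmic}[1]
\REQUIRE $P$, $S$ and $k$
\ENSURE a $t$-backbone with at most $k$ points, or failure
\STATE if some set of at most $\min\{k,L_{50}\}$ candidates is a $1$-backbone, return it
\STATE delete from $S$ the isolated vertices of $H$; if some $N(p)$ is now empty, fail
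\FOR{$i=0$ to $49$}
\STATE $F\leftarrow$ the output of Algorithm~\ref{alg-cover} for $a=5L_i$
\IF{$F$ has a connector}
\STATE $Y\leftarrow$ the connector given by Theorem~\ref{thm-zel}
\STATE $K\leftarrow$ the $t$-backbone given by Proposition~\ref{prop-join}
\STATE if $|K|\leq k$, return $K$
\ENDIF
\ENDFOR
\STATE fail
\end{algorithmic}
\end{algorithm}

For the next two lemmas, assume that there is a $1$-backbone $B$ with
$|B|\leq k$, and that Algorithm~\ref{alg-main} does not return in line~1. Then
$|B|>L_{50}$, so no point of $B$ is deleted in line~2.

Let $T^*$ be a subtree of $H$ with vertex set $B$. Call a vertex of $T^*$
\emph{marked} if it belongs to some set $N(p)$. For $x\in B$, let $h(x)$ be
the number of edges of a shortest path in $T^*$ from $x$ to a marked vertex.
The fifty sets $\{x\in B: L_i\leq h(x)<L_{i+1}\}$ are disjoint, so one of them
has at most $k/50$ points. We fix its index $i$ and write
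\[ L=L_i,\qquad A=\{x\in B: h(x)<L\},\qquad A'=\{x\in B:h(x)<1000L\} . \]
Thus, $|A'\setminus A|\leq k/50$. Let $F$ be the set computed in line~4 for
this index, for which $a=5L$. The next lemma charges $F$ to the points of $A$,
and the one after it charges the connector to the other points of $B$.

\begin{lemma}\label{lem-near}
We have $|F|+5L\cdot c(F)\leq\frac34|A|+0.024\,k$.
\end{lemma}
\begin{proof}
Every component of the subgraph of $T^*$ induced by $A'$ has at least $1000L$
vertices. This is clear if the component is $T^*$ itself. Otherwise, it has a
vertex $x$ with $h(x)=1000L-1$, and it contains the path from $x$ to a nearest
marked vertex. So there are at most $k/(1000L)$ components.

Apply Proposition~\ref{prop-thin} to each component, with a set $Z$ of size
one, and let $F^*$ be the union of the results. Every terminal $p$ has a point
$s\in N(p)\cap B$. This point is marked, so it lies in $A'$, and $\pi(s)$
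covers $p$. Hence, $F^*$ covers $P$, and
\[ \gamma(P)\leq\cost_{5L}(F^*)\leq\frac{|A'|}{2}+(5L+2)\frac{k}{1000L}
   \leq\frac{|A|}{2}+0.01\,k+0.006\,k . \]
The claim now follows from Lemma~\ref{lem-cover}.\qed
\end{proof}

\begin{lemma}\label{lem-far}
The set $F$ has a connector of weight at most $1.06\,k-|A|+5L\cdot c(F)$.
\end{lemma}
\begin{proof}
In this proof, paths and their weights refer to $H^+/F$, and we identify each
candidate with its image in that graph.

Suppose that $f\in F$ covers a terminal $p$ by means of $s\in N(p)$, and let
$x\in N(p)\cap B$. The points $x$, $s$ and $f$ are alike, $|xs|\leq2$, and
$|sf|\leq2$. So there is a path of weight at most $24$ from $x$ to $f$. This
has two consequences. First, for each $x\in B$ we can choose a piece
$\varphi(x)$ that is joined to $x$ by a path of weight at most $h(x)+24$.
Second, by Lemma~\ref{lem-cover}, every piece is joined to some marked vertex
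by a path of weight at most $24$.

Since $|A'\setminus A|\leq k/50$, there is an integer $\ell$ with
$L\leq\ell<2L$ such that at most $k/(50L)$ vertices satisfy $h(x)=\ell$. Call
two pieces \emph{close} if they are joined by a path of weight at most $5L$.
Let $G$ be the subgraph of $H^+/F$ formed by the pieces and the following three
parts.
\begin{enumerate}
\item All edges of $T^*$ that have an endpoint $x$ with $h(x)>\ell$, except
those that have become loops. In $T^*$, these edges form a forest on
$B\setminus A$, so their weight is at most $k-|A|$.
\item For each $x$ with $h(x)=\ell$, a lightest path from $x$ to $\varphi(x)$.
Since $\ell+24\leq3L$, these paths have total weight at most $0.06\,k$.
\item For each edge of a spanning forest of the graph of close pairs, a
lightest path between its two pieces. These paths have total weight at most
$5L\cdot c(F)$.
\end{enumerate}
It remains to show that all pieces lie in one component of $G$. By the third
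part, this holds for any two close pieces.

For $x\in B$, let $\psi(x)=\varphi(x)$ if $h(x)\leq\ell$, and let $\psi(x)=x$
otherwise. Consider an edge $xy$ of $T^*$ with $h(x)\leq h(y)$. If
$h(x)>\ell$, then $\psi(x)$ and $\psi(y)$ are equal or joined by the first
part. If $h(x)\leq\ell<h(y)$, then $h(x)=\ell$, and they are joined by the
first two parts. If $h(y)\leq\ell$, then they are pieces joined by a path of
weight at most $2(\ell+24)+1\leq5L$, so they are equal or close. Since $T^*$
is connected, all vertices $\psi(x)$ lie in one component of $G$. Finally,
every piece is joined by a path of weight at most $48$ to $\varphi(x)=\psi(x)$
for some marked $x$. It is therefore equal or close to $\psi(x)$, and lies in
the same component.\qed
\end{proof}

\begin{lemma}\label{lem-upper}
Algorithm~\ref{alg-main} runs in polynomial time, and it does not fail if a
$1$-backbone with at most $k$ points exists. Thus, in doubling metrics,
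$k$-BFST has a $2$-approximation and $k$-BBFST has a $3$-approximation.
\end{lemma}
\begin{proof}
The numbers $L_i$ are constants, so the running time is polynomial by
Lemma~\ref{lem-cover}, Theorem~\ref{thm-zel} and Proposition~\ref{prop-join}.
If the algorithm does not return in line~1, consider the index $i$ fixed
above, and let $c=c(F)$. By Lemma~\ref{lem-far}, Theorem~\ref{thm-zel} and
Proposition~\ref{prop-join},
\[ |K|\leq |F|+5c+\frac{11}{12}\bigl(1.06\,k-|A|+5Lc\bigr)
      \leq |F|+5Lc+\frac{11}{12}\bigl(1.06\,k-|A|\bigr) , \]
where the second inequality uses $L\geq12$. By Lemma~\ref{lem-near},
\[ |K|\leq\frac34|A|+0.024\,k+0.972\,k-\frac{11}{12}|A|\leq k . \]
So the algorithm returns in this iteration at the latest. The ratio $t$
follows from Proposition~\ref{prop-backbone} and the remark after it.\qed
\end{proof}

We turn to the lower bounds. On a straight row of equally spaced candidates of
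alternating colors, no candidate can be skipped by an edge that is shorter
than $t$ times the spacing. We use long rows of this kind to represent the
edges of a grid.

\begin{lemma}\label{lem-lower}
Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm for points in
the plane has a ratio less than $2$ for $k$-BST or $k$-BFST, or a ratio less
than $3$ for $k$-BBFST.
\end{lemma}
\begin{proof}
The rectilinear Steiner tree problem is strongly NP-complete~\cite{gj77}, and
it has an optimal solution on the grid through its input
points~\cite{han66}. Hence, the following problem is NP-complete. Given the
grid graph on $\{0,\ldots,W\}^2$, with $W$ in unary, a set $Q$ of at least
three of its vertices, and a positive integer $b<(W+1)^2$, decide whether some
subtree with at most $b$ edges contains $Q$.

Let $M=8(b+2)$ and $k=bM+1$. Let $S$ be the set of integer points $(x,y)$ in
$[0,MW]^2$ for which $x$ or $y$ is a multiple of $M$. We call the points with
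both coordinates multiples of $M$ \emph{crossings}. Each grid edge corresponds
to a row of $M+1$ candidates that ends in two crossings. Let
$P=\{Mq+(\frac12,\frac12):q\in Q\}$. For $k$-BBFST, color a candidate $(x,y)$
red if $x+y$ is even, and color all other candidates and all terminals blue.
For $k$-BST, we use the conventions of the plain case, so $t=2$.

Suppose that a subtree with at most $b$ edges exists. The rows of its edges
contain at most $k$ candidates. Join consecutive candidates of these rows, and
attach each terminal to its nearest crossing, which is red. The result is a
full bichromatic Steiner tree of bottleneck $1$, and it is feasible for all
three problems.

Conversely, suppose that one of the three problems has a feasible tree $T$ of
bottleneck less than $t$. Call a candidate \emph{deep} if it is at distance at
least $4$ from every crossing. Each row has $M-7$ deep candidates. A deep
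candidate is at distance more than $3$ from all terminals and from all
candidates outside its row. In the colored case, the candidates of its row at
distance $2$ from it have its own color. So in all cases, its only possible
neighbors in $T$ are the two candidates at distance $1$.

Every other point of $P\cup S$ is within distance $3$ of a unique crossing,
and two such points that are adjacent in $T$ belong to the same crossing. A
path in $T$ between two terminals can therefore pass from one crossing to
another only by visiting all deep candidates of a row that joins them. It
follows that the grid edges all of whose deep candidates lie in $T$ connect
$Q$. Since
\[ (b+1)(M-7)=bM+b+9>k , \]
there are at most $b$ such edges.

Thus, the optimal bottleneck is at most $1$ if the answer is yes, and at least
$t$ if the answer is no. An algorithm with ratio less than $t$ would
distinguish these cases.\qed
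\end{proof}

Abu-Affash~\cite{aa10} gave a polynomial-time $2$-approximation for $k$-BST,
whose analysis uses only the triangle inequality. Together with
Lemmas~\ref{lem-upper} and~\ref{lem-lower}, it completes the solution of
Problem~\ref{prob-plane}.

\begin{theorem}\label{thm-main}
Let $\lambda$ and $d\geq2$ be constants.
\begin{enumerate}
\item In metrics with doubling constant $\lambda$, there are deterministic
polynomial-time algorithms with ratio $2$ for $k$-BFST and ratio $3$ for
$k$-BBFST.
\item In the Euclidean plane, it is NP-hard to approximate $k$-BST or $k$-BFST
within any ratio less than $2$, and $k$-BBFST within any ratio less than $3$.
\item Consequently, if $\mathrm{P}\neq\mathrm{NP}$, the best approximation
ratios for $k$-BST, $k$-BFST and $k$-BBFST in $\mathbb{R}^d$ are exactly $2$,
$2$ and $3$.
\end{enumerate}
\end{theorem}

\section{Upper and lower bounds in arbitrary metrics}\label{sec-metric}

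Without the doubling property, Algorithm~\ref{alg-cover} need not run in
polynomial time. Instead, we select terminals that are far from each other and
connect them along a minimum spanning tree. This gives a ratio of $t+2$. In the
plain case it equals the ratio $4$ of~\cite{aa15}, and in the colored case it
is $5$. We need the following lemma, whose proof is the deepest-leaf argument
of~\cite{aa10,wd02}.

\begin{lemma}\label{lem-leaf}
Let $T$ be a tree, let $d_T(x,y)$ be the number of edges between $x$ and $y$
in $T$, and let $X$ be a non-empty set of vertices of $T$. There is a tree with
vertex set $X$ for which the sum of $\lceil d_T(x,y)/2\rceil$ over its edges
$xy$ is at most $|V(T)|-1$.
\end{lemma}
\begin{proof}
We use induction on $|X|$, the case $|X|=1$ being trivial. Root $T$ at a
vertex of $X$, and delete leaves outside $X$ as long as there are any. Let $x$
be a deepest leaf. Let $v$ be its nearest proper ancestor that is in $X$ or has
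at least two children, and let $m=d_T(x,v)$. The subtree of $v$ contains a
vertex $y\in X\setminus\{x\}$, and $d_T(x,y)\leq2m$ by the choice of $x$.
Delete the $m$ vertices other than $v$ of the path from $x$ to $v$, apply the
induction hypothesis to $X\setminus\{x\}$, and add the edge $xy$.\qed
\end{proof}

Call an integer $\delta$ \emph{large} if $\delta\geq1$ and, in the colored
case, $\delta\neq2$.

\begin{lemma}\label{lem-split}
If $\delta$ is large, then $\delta+2$ is a sum of at most
$\lceil\delta/2\rceil$ positive integers, each at most $t+2$, the first of
which is at least $3$. In the colored case, all of them can be chosen odd.
\end{lemma}
\begin{proof}
In the plain case, use the single term $3$ for $\delta=1$ and the single term
$4$ for $\delta=2$. To pass from $\delta$ to $\delta+2$, append the term $2$.
In the colored case, use the sums $3$, $5$, $3+3$ and $5+3$ for
$\delta=1,3,4$ and $6$. To pass from $\delta$ to $\delta+4$, append the terms
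$3$ and $1$.\qed
\end{proof}

We run Algorithm~\ref{alg-metric} on each component $C$ of $H$ that meets all
sets $N(p)$, and we fail if no output has at most $k$ points. For terminals
$p$ and $q$, let $\delta(p,q)$ be the least number of edges of a path in $C$
from $N(p)$ to $N(q)$.

\begin{algorithm}
\caption{Backbone in an Arbitrary Metric}\label{alg-metric}
\begin{algorithmic}[1]
\REQUIRE $P$, and a component $C$ of $H$ that meets every $N(p)$
\ENSURE $K$, a $(t+2)$-backbone
\STATE $Q\leftarrow$ a maximal subset of $P$ in which $\delta(p,q)$ is large for all $p\neq q$
\STATE $R\leftarrow$ a minimum spanning tree of $Q$ for the weights
       $\lceil\delta(p,q)/2\rceil$, with an arbitrary root $q_0$
\STATE choose $s(q_0)\in N(q_0)\cap C$; $K\leftarrow\{s(q_0)\}$
\FOR{each $p\in Q\setminus\{q_0\}$, parents before children}
\STATE let $q$ be the parent of $p$ in $R$, and let $\delta=\delta(p,q)$
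\STATE let $s_0,\ldots,s_\delta$ be a path in $C$ from $N(q)$ to $N(p)$;
       $s(p)\leftarrow s_\delta$
\STATE cut the walk $s(q),q,s_0,\ldots,s_\delta$ into parts whose numbers of
       edges are given by Lemma~\ref{lem-split}
\STATE add the last vertex of each part to $K$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem-metric-upper}
Algorithm~\ref{alg-metric} computes a $(t+2)$-backbone $K$. If $C$ contains a
$1$-backbone $B$, then $|K|\leq|B|$. Thus, $k$-BBFST has a $5$-approximation in
every metric.
\end{lemma}
\begin{proof}
Consecutive vertices of the walk in line~7 are compatible and at distance at
most $1$. Its first part has at least three edges, so every part ends in a
candidate. By Lemma~\ref{lem-split}, the two ends of each part are compatible
and at distance at most $t+2$. Hence, $K$ is $(t+2)$-connected.

A terminal $q\in Q$ has the point $s(q)\in K\cap N(q)$. For a terminal
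$p\notin Q$, there is a $q\in Q$ for which $\delta(p,q)$ is not large. There
is then a walk from $p$ through $q$ to $s(q)$ with $\delta(p,q)+3$ edges, each
joining compatible points at distance at most $1$. This number of edges is odd
and at most $t+2$. So $K$ is a $(t+2)$-backbone.

For each $q\in Q$, choose a point of $N(q)\cap B$. These points are distinct,
because $\delta(p,q)\geq1$ for distinct $p,q\in Q$. In a subtree of $H$ with
vertex set $B$, the points chosen for $p$ and $q$ are at least $\delta(p,q)$
edges apart. By Lemma~\ref{lem-leaf}, the weight of $R$ is at most $|B|-1$. By
Lemma~\ref{lem-split}, the loop adds at most this many points to $K$.\qed
\end{proof}

\begin{lemma}\label{lem-metric-lower}
Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm for $k$-BFST in
arbitrary metrics has a ratio less than $3$.
\end{lemma}
\begin{proof}
Approximating set cover within any constant ratio is NP-hard~\cite{bglr93}.
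Let $X_1,\ldots,X_m$ be sets whose union is a set $P$ with $|P|\geq3$. Take the
elements of $P$ as terminals, and take candidates $o$, $y_1,\ldots,y_m$ and
$s_1,\ldots,s_m$. Use the shortest-path metric of the graph with the edges
$oy_j$, $y_js_j$, and $s_jp$ for $p\in X_j$, all of length $1$.

If $b$ of the sets cover $P$, then there is a $1$-backbone with $2b+1$ points.
For $k=2b+1$, an algorithm with ratio less than $3$ would return a full tree of
bottleneck less than $3$. In this tree, the neighbor of a terminal $p$ is
$s_j$ or $y_j$ for some $j$ with $p\in X_j$. This yields a cover by at most
$2b+1\leq3b$ sets. By trying all values of $b$, we would approximate set cover
within a ratio of $3$.\qed
\end{proof}

Combining these lemmas with Theorem~\ref{thm-main} and~\cite{aa10}, we obtain
our bounds for Problem~\ref{prob-metric}.

\begin{theorem}
Assume that $\mathrm{P}\neq\mathrm{NP}$. In arbitrary metric spaces, the best
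approximation ratio is
\begin{enumerate}
\item exactly $2$ for $k$-BST,
\item at least $3$ and at most $4$ for $k$-BFST,
\item at least $3$ and at most $5$ for $k$-BBFST.
\end{enumerate}
\end{theorem}

\section{Conclusion}\label{sec-conclusion}

We have determined the approximability of the three bottleneck Steiner tree
problems with prescribed Steiner points, in the plane and in every higher fixed
dimension. The exponent in the running time of Algorithm~\ref{alg-main} is an
enormous constant, which we have not tried to reduce. It remains open whether
the ratios $2$ and $3$ can be reached by a practical algorithm.

In arbitrary metrics, our bounds for the two full problems do not match. Our
results also leave open the version in which the Steiner points may be placed
anywhere in the plane. There, Wang and Du~\cite{wd02} proved a lower bound of
$\sqrt2$, and the reduction of Lemma~\ref{lem-lower} does not apply, because
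the points of a long row can be spaced farther apart.

\end{document}
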